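\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Generalized K\"ahler BHE threefolds by reflection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brienza's existence theorem for generalized K\"ahler Bismut--Hermitian--Einstein threefolds of horizontal rank one. On a dense open set, the Hermitian threefold in that theorem has a hypersurface-orthogonal holomorphic Killing field, and the corresponding reflection reverses the Bismut torsion. Up to sign, the second complex structure is then locally the pull-back of the first by an isometry, and it inherits integrability and the curvature condition.
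\end{abstract}

{\small\noindent
\textbf{2020 Mathematics Subject Classification:} 53C55, 53D18, 53C25.\\
\textbf{Keywords:} generalized K\"ahler geometry; Bismut connection; Killing potentials; K\"ahler orbifolds.}

\tableofcontents

\section{Introduction}

The \emph{Bismut--Hermitian--Einstein} (BHE) condition on a Hermitian structure $(I,g)$ consists of two equations, $dH_I=0$ and $\rho^{B,I}=0$, for the torsion and the Ricci form of the Bismut connection. Its K\"ahler solutions are the Ricci-flat metrics. Compact solutions are gradient solitons \cite{GFJS}, and in complex dimension three the non-K\"ahler ones reduce to transverse K\"ahler surfaces of positive scalar curvature, by work of Apostolov, Barbaro, Lee and Streets \cite{ABLS}. For existence results based on this reduction, see \cite{ALL,ALLR}.

Two pluriclosed structures with one metric and opposite torsions form a \emph{generalized K\"ahler} structure \cite{GHR,Gua}. Brienza \cite{Bri} studied the following combination of the two notions.

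\begin{defn}
A triple $(I,J,g)$ is \emph{GKBHE} if $(I,g)$ and $(J,g)$ are BHE structures and $H_J=-H_I$.
\end{defn}

\noindent\textbf{The rank-one construction.}
A compact GKBHE manifold has canonical Killing fields $V_I,V_J$ and a \emph{horizontal rank}, recalled in Subsection~\ref{subs:canonical}. It is shown in \cite{Bri} that the transverse K\"ahler geometry $(g_K,\omega_K)$ of a threefold of rank one admits a function $F\ge0$ with
\begin{equation}\label{eq:F}
X:=I\grad_{g_K}F\ \text{ real holomorphic},\qquad
\rho_K=-dd^c\log F\ \text{ on }\{F>0\},
\end{equation}
where $\rho_K$ is the Ricci form. The main theorem of that paper is the converse \cite[Theorems~1.3 and~5.14]{Bri}, and our purpose is to give a simpler proof of it.

\begin{thm}[cf.~Theorem~\ref{thm:global}]\label{thm:main}
Let $S$ be a compact connected K\"ahler orbifold surface with scalar curvature $R_K=8e^f>0$, and let $F\ge0$ be a smooth solution of \eqref{eq:F}, not identically zero. Let $M$ be the smooth total space of a principal $\mathbb T^2$-orbibundle over $S$ whose connection forms satisfy $d\eta=0$ and $d\eta_I=-\frac12\rho_K$. Define $(I,g)$ on $M$, as in \cite{ABLS}, by
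\begin{equation}\label{eq:metric}
g=\eta^2+\eta_I^2+e^fg_K,\qquad \omega_I=\eta\wedge\eta_I+e^f\omega_K.
\end{equation}
Then for each $c\in\{\pm1\}$ there is a complex structure $J_c$ on $M$ such that $(I,J_c,g)$ is GKBHE, has horizontal rank one, and satisfies $V_{J_c}=cV_I$.
\end{thm}

The idea is to obtain $J_1$ from $I$ by a symmetry. Where $F>0$, the form $\beta=\eta_I-\frac12d^c\log F$ is closed. We show that it is proportional to the dual of a holomorphic Killing field $U$, and that
\[
H_I=\beta\wedge d\eta_I .
\]
In local coordinates with $\beta=ds$ and $U=\partial_s$, the map $\sigma\colon s\mapsto-s$ is therefore an isometry that sends $H_I$ to $-H_I$. So $J_1=-\sigma^*I$ is integrable and BHE because $I$ is, and its torsion is $-H_I$. The same argument with $\eta$ in place of $\beta$ turns $J_1$ into $J_{-1}$. An explicit formula for the fundamental forms shows that both structures are smooth across $\{F=0\}$.

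\medskip
\noindent\textbf{Relation to earlier work.}
In \cite{Bri}, $J_1$ is defined by a normal form. Its integrability, torsion and Lee form are computed from a pair of foliations with K\"ahler leaves, and its Ricci form from soliton identities; a separate argument with the Nijenhuis tensor gives $J_{-1}$. Here one elementary statement, Proposition~\ref{prop:reflection}, replaces all these steps. The BHE property of $(I,g)$ also follows directly, so we do not need the converse theorem of \cite{ABLS}.

Several ingredients come from \cite{Bri}, and we prove each of them below: the first integral $\kappa$ and the identity \eqref{eq:key} (Proposition~5.1 and Remark~5.3 there), the closed form $\alpha+i\beta$ and the vector field $U$ (Lemma~5.12), and the passage from $J_1$ to $J_{-1}$ by a reflection (Proposition~3.28). Our extension formula is a variant of the one in that paper. What we add is that $U$ is a Killing field whose reflection produces $J_1$.

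The reflection itself is the familiar time reversal of a static metric \cite[Section~6.1]{Wald}. Relating two complex structures by an isometry also has precedents: inversion exchanges the left- and right-invariant structures on a compact Lie group (cf.~\cite[Example~6.39]{Gua}), and conjugating one coordinate gives the odd-type structures on Hopf surfaces in \cite{AG} and \cite[Section~3.1]{SU}.

\section{Conventions and notation}

We use the sign conventions of \cite{Bri}. Let $(M^{2n},I,g)$ be Hermitian.

\begin{itemize}
\item An endomorphism $A$ of $TM$ acts on forms by $A^*\phi=\phi(A\cdot,\dots,A\cdot)$, and we abbreviate $I^*\phi$ to $I\phi$. We set $\omega_I=g(I\cdot,\cdot)$. For a function $u$, we have $d^cu=-Idu$ and $\Delta u=\operatorname{div}\grad u$.

\item The Bismut connection is $\nabla+\frac12g^{-1}H_I$, where $H_I=Id\omega_I$. Its Ricci form is $\rho^{B,I}(Y,Z)=\frac12\tr(\mathrm R^{B,I}(Y,Z)\circ I)$. The Lee form is given by $d\omega_I^{n-1}=\theta_I\wedge\omega_I^{n-1}$. Replacing $I$ by $-I$ fixes $H_I$ and $\theta_I$, and changes the signs of $\omega_I$ and $\rho^{B,I}$.

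\item If $\Theta$ is a local holomorphic volume form and $\omega_I^n$ is a constant multiple of $e^{2u}\Theta\wedge\bar\Theta$, the Chern--Ricci form is $\rho^C=-dd^cu$. In these conventions, the standard comparison formula \cite[Equation~(2.7)]{AI} reads
\begin{equation}\label{eq:chern}
\rho^{B,I}=\rho^C-d(I\theta_I).
\end{equation}

\item On a K\"ahler surface, $\rho_K\wedge\omega_K=\frac14R_K\,\omega_K^2$ and $dd^cu\wedge\omega_K=\frac12\Delta u\;\omega_K^2$.

\item Local arguments on orbifolds take place in uniformizing charts. We omit pull-backs from the base of a bundle, and identify vector fields on the base with their horizontal lifts.
\end{itemize}

\section{Preliminaries}

\subsection{Canonical vector fields and horizontal rank}\label{subs:canonical}

A compact connected BHE manifold $(M,I,g)$ is a steady gradient soliton, with a potential $f_0$ that is unique up to a constant, and
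\[
V_I:=\tfrac12(\theta_I^\sharp-\grad f_0)
\]
is a Killing field \cite[Proposition~2.6]{GFJS}, \cite[Proposition~2.6]{ABLS}. For a compact non-K\"ahler GKBHE structure, project $V_J$ and $JV_J$ orthogonally to $\{V_I,IV_I\}^\perp$. The \emph{horizontal rank} is the maximum over $M$ of the dimension spanned by the two projections.

\begin{lem}\label{lem:canonical}
If a compact connected BHE manifold has $\theta_I=df+2Y^\flat$ with $Y$ Killing, then $V_I=Y$.
\end{lem}

\begin{proof}
The field $\grad(f-f_0)=2(V_I-Y)$ is Killing, hence divergence-free. So $f-f_0$ is harmonic, and therefore constant.
\end{proof}

\subsection{Reflections of Hermitian structures}

\begin{prop}\label{prop:reflection}
Let $(I,g)$ be a Hermitian structure preserved by a vector field $Y$. Let $\zeta$ be a closed one-form with $\zeta(Y)=1$ and $\ker\zeta=Y^\perp$, and let $A=\Id-2\zeta\otimes Y$ be the orthogonal reflection in $Y^\perp$. Then $J=-AIA$ is an integrable complex structure compatible with $g$, and
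\[
\omega_J=-A^*\omega_I,\qquad H_J=A^*H_I,\qquad \theta_J=A^*\theta_I,\qquad \rho^{B,J}=-A^*\rho^{B,I}.
\]
\end{prop}

\begin{proof}
Near any point, choose a primitive $s$ of $\zeta$ vanishing there, and extend coordinates $y$ on $\{s=0\}$ along the flow of $Y$. Then $Y=\partial_s$ and $\zeta=ds$. Let $\sigma(s,y)=(-s,y)$. Both $d\sigma$ and $A$ have the matrix $\operatorname{diag}(-1,1,\dots,1)$. A tensor preserved by $Y$ has components independent of $s$, so $\sigma^*$ acts on it exactly as $A$ does. In particular,
\[
\sigma^*g=A^*g=g,\qquad \sigma^*I=AIA=-J.
\]
Thus $(-J,g)$ is locally the pull-back of $(I,g)$ by a diffeomorphism. It is Hermitian, and its fundamental form, torsion, Lee form and Bismut Ricci form are the pull-backs of those of $(I,g)$. These four forms are preserved by $Y$, so $\sigma^*$ acts on them as $A^*$. Changing $-J$ to $J$ gives the stated signs.
\end{proof}

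To apply the proposition we use that, for every form $\phi$,
\begin{equation}\label{eq:action}
A^*\phi=\phi-2\zeta\wedge\iota_Y\phi .
\end{equation}
So $A^*$ fixes the forms annihilated by $\iota_Y$ and reverses the forms divisible by $\zeta$.

\section{The converse construction}

Throughout this section $S$, $F$, $M$, $f$ and $(I,g)$ are as in Theorem~\ref{thm:main}, except that $S$ need not be compact and $M$ may be an orbifold. Let $(V,W)$ be the vertical frame dual to $(\eta,\eta_I)$, so that $IV=W$ and $I\eta=-\eta_I$. Put $S_+=\{F>0\}$ and let $M_+$ be its preimage. The symbols $\grad$, $\Delta$ and $|dF|$ refer to $g_K$, while $\flat$ refers to $g$.

The field $X$ is holomorphic and satisfies $\iota_X\omega_K=-dF$. It therefore preserves $F$, $\omega_K$, $g_K$ and $f$.

\subsection{The first integral}

\begin{prop}\label{prop:kappa}
The field $X$ is not identically zero, and $S_+$ is connected and dense. On $S_+$, the function $\kappa=\frac12R_KF+|dF|^2/F$ is a positive constant.
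\end{prop}

\begin{proof}
If $X\equiv0$, then $F$ is a positive constant and $\rho_K=0$, contrary to $R_K>0$. So $\{X\ne0\}$ is the complement of a proper analytic subset, and is connected and dense. It lies in $S_+$, because zeros of $F$ are minima. Hence $S_+$ is connected and dense too.

The rest is a standard divergence argument from the theory of K\"ahler--Ricci solitons. By \eqref{eq:F}, the function $\log(F^{-2}\det g_K)$ is pluriharmonic in holomorphic coordinates on $S_+$. So there are local holomorphic volume forms $\Omega$ with
\begin{equation}\label{eq:Omega}
F^{-2}\omega_K^2=\Omega\wedge\bar\Omega .
\end{equation}
The $(1,0)$-field $Z=\grad F-iX$ is holomorphic, so $\mathcal L_Z\bar\Omega=0$ and $\mathcal L_Z\Omega=h\Omega$ with $h$ holomorphic. Thus $h$ is the divergence of $Z$ for the volume form \eqref{eq:Omega}. Since $X$ preserves this form,
\[
h=\Delta F-2|dF|^2/F .
\]
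Being real and holomorphic, this function is constant on $S_+$. The trace of \eqref{eq:F} is $\Delta\log F=-\frac12R_K$, that is, $\Delta F=|dF|^2/F-\frac12R_KF$. Hence $h=-\kappa$. Finally, $\kappa>0$ because $R_K>0$.
\end{proof}

Multiplying $F$ by a positive constant preserves the hypotheses and multiplies $\kappa$ by that constant. From now on we take $\kappa=4$, which means that
\begin{equation}\label{eq:normal}
e^fF+\frac{|dF|^2}{4F}=1 .
\end{equation}

\subsection{The local converse theorem}

On $M_+$ define
\[
\alpha=\eta-\tfrac12d\log F,\qquad
\beta=-I\alpha=\eta_I-\tfrac12d^c\log F,\qquad
U=e^fF\,W-\tfrac12X .
\]
Both $\alpha$ and $\beta$ are closed, by \eqref{eq:F} and the assumptions on $d\eta$ and $d\eta_I$.

\begin{thm}\label{thm:local}
Let $P=\Id-2\beta\otimes U$ and $Q=\Id-2\eta\otimes V$, and set
\[
J_1=-PIP,\qquad J_{-1}=-QJ_1Q .
\]
For $c=\pm1$, the triple $(I,J_c,g)$ is GKBHE on $M_+$, and
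\begin{equation}\label{eq:Lee}
\theta_I=df+2\eta,\qquad \theta_{J_c}=df+2c\eta,\qquad J_cV=(2e^fF-1)W-X .
\end{equation}
\end{thm}

The proof needs two lemmas, which concern only $(I,g)$.

\begin{lem}\label{lem:Killing}
We have $U^\flat=e^fF\beta$ and $\beta(U)=1$. The field $U$ preserves $\eta_I$, $g$ and $I$.
\end{lem}

\begin{proof}
The first identity follows from $X^\flat=e^fd^cF$. Since $d^cF(X)=|dF|^2$, the second is \eqref{eq:normal}. The forms $\eta$ and $\beta$ are closed and take constant values on $U$, so $U$ preserves them by Cartan's formula. As $U$ projects to $-\frac12X$, it also preserves $f$, $g_K$, $\omega_K$ and $d^c\log F$. It therefore preserves $\eta_I=\beta+\frac12d^c\log F$ and both tensors in \eqref{eq:metric}.
\end{proof}

\begin{lem}\label{lem:BHE}
On $M_+$ the structure $(I,g)$ is BHE, with $H_I=\beta\wedge d\eta_I$ and $\theta_I=df+2\eta$.
\end{lem}

\begin{proof}
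The $(1,0)$-forms are locally spanned by the closed forms $\alpha+i\beta$, $dz_1$, $dz_2$, where $z_1,z_2$ are holomorphic coordinates on $S$. So $I$ is integrable.

\emph{Torsion.} From $d\eta_I=-\frac12\rho_K$ and $R_K=8e^f$ we get
\begin{equation}\label{eq:trace}
d\eta_I\wedge\omega_K=-e^f\omega_K^2 .
\end{equation}
We have $\iota_U\omega_K=\frac12dF$, and $\mathcal L_U\eta_I=0$ gives $\iota_Ud\eta_I=-d(e^fF)$. Contracting \eqref{eq:trace} with $U$ therefore yields
\[
-d(e^fF)\wedge\omega_K+\tfrac12dF\wedge d\eta_I=-e^fdF\wedge\omega_K,
\]
which simplifies to
\begin{equation}\label{eq:key}
d(e^f)\wedge\omega_K=\tfrac12\,d\log F\wedge d\eta_I .
\end{equation}
Hence $d\omega_I=d(e^f)\wedge\omega_K-\eta\wedge d\eta_I=-\alpha\wedge d\eta_I$. Since $d\eta_I$ has type $(1,1)$, applying $I$ gives $H_I=\beta\wedge d\eta_I$, and this form is closed.

\emph{Lee form.} We have $\omega_I^2=2e^f\eta\wedge\eta_I\wedge\omega_K+e^{2f}\omega_K^2$. By \eqref{eq:trace},
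\[
d\omega_I^2=2e^fdf\wedge\eta\wedge\eta_I\wedge\omega_K+2e^{2f}\eta\wedge\omega_K^2=(df+2\eta)\wedge\omega_I^2 .
\]

\emph{Ricci form.} With $\Omega$ as in \eqref{eq:Omega}, the $(3,0)$-form $\Theta=(\alpha+i\beta)\wedge\Omega$ is closed, hence holomorphic, and
\[
\omega_I^3=3e^{2f}\alpha\wedge\beta\wedge\omega_K^2=\tfrac{3i}2\,e^{2f}F^2\,\Theta\wedge\bar\Theta .
\]
So $\rho^C=-dd^c(f+\log F)=\rho_K-dd^cf$. As $-I\theta_I=d^cf+2\eta_I$, formula \eqref{eq:chern} gives $\rho^{B,I}=\rho_K+2d\eta_I=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:Killing}, Proposition~\ref{prop:reflection} applies to $(I,g)$ with $(\zeta,Y)=(\beta,U)$. By Lemma~\ref{lem:BHE}, $H_I$ is divisible by $\beta$ and $\theta_I(U)=0$. So $(J_1,g)$ is Hermitian, with
\[
H_{J_1}=-H_I,\qquad \theta_{J_1}=\theta_I,\qquad \rho^{B,J_1}=0 .
\]
The structure $(J_1,g)$ is built from $\mathbb T^2$-invariant tensors, so the proposition applies to it with $(\zeta,Y)=(\eta,V)$. Here $\iota_VH_I=0$, $Q^*df=df$ and $Q^*\eta=-\eta$. So $(J_{-1},g)$ is Hermitian, with
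\[
H_{J_{-1}}=-H_I,\qquad \theta_{J_{-1}}=df-2\eta,\qquad \rho^{B,J_{-1}}=0 .
\]
Finally, $\beta(V)=0$ and $\beta(W)=1$ give $J_1V=-PW=2U-W$. This vector lies in $\ker\eta$, so $J_{-1}V=QJ_1V=2U-W$ as well.
\end{proof}

\subsection{The global converse theorem}

The form $\gamma:=F\eta_I-\frac12d^cF$ is smooth on all of $M$, and equals $F\beta$ on $M_+$. The following statement contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:global}
For $c=\pm1$, the structure $J_c$ has a unique smooth extension to $M$, with fundamental form
\begin{equation}\label{eq:omegaJ}
\omega_{J_c}=\eta\wedge(2e^f\gamma-\eta_I)-c\,e^f(\omega_K+d\gamma),
\end{equation}
and $(I,J_c,g)$ is GKBHE on $M$. If $S$ is compact and $M$ is smooth, then $V_I=V$, $V_{J_c}=cV$, and the horizontal rank is one.
\end{thm}

\begin{proof}
On $M_+$ we have $\iota_U\omega_I=-I(U^\flat)=-e^fF\alpha$ and $d\gamma=dF\wedge\beta$. By \eqref{eq:action},
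\[
\omega_{J_1}=-P^*\omega_I=-\omega_I+2e^fF\,\alpha\wedge\beta=-\omega_I+e^f(2\eta\wedge\gamma-d\gamma).
\]
This is \eqref{eq:omegaJ} for $c=1$. The first summand of \eqref{eq:omegaJ} is divisible by $\eta$ and the second is annihilated by $\iota_V$. So $\omega_{J_{-1}}=-Q^*\omega_{J_1}$ is given by \eqref{eq:omegaJ} with $c=-1$.

The right-hand side of \eqref{eq:omegaJ} is smooth on $M$, so $J_c$ extends to a smooth skew endomorphism of $TM$. The set $M_+$ is dense by Proposition~\ref{prop:kappa}. Hence the extension is unique, and by continuity $J_c^2=-\Id$ and the Nijenhuis tensors of $I$ and $J_c$ vanish. The GKBHE equations and \eqref{eq:Lee} then hold on $M$, again by continuity.

If $S$ is compact and $M$ is smooth, then $M$ is a compact connected manifold. Since $V=\eta^\sharp$ is Killing, \eqref{eq:Lee} and Lemma~\ref{lem:canonical} give $V_I=V$ and $V_{J_c}=cV$. By \eqref{eq:Lee}, the projections of $V_{J_c}$ and $J_cV_{J_c}$ to $\{V,W\}^\perp$ are $0$ and $-cX$. As $X\not\equiv0$, the horizontal rank is one.
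\end{proof}

\begin{rmk}
The structures $J_c$ are the ones constructed in \cite[Theorem~5.5]{Bri}. Indeed, $-PIP$ equals $I$ on $\operatorname{span}\{U,IU\}$ and $-I$ on the orthogonal complement. Writing $b=2e^fF-1$, so that $2U=(1+b)W-X$ and $|2U|^2=2(1+b)$, we obtain $J_cV=bW-X$, $J_cW=-bV-cIX$ and, for horizontal $Y$,
\[
J_cY=g(X,Y)V+c\,g(IX,Y)W-cIY+\frac{c}{1+b}\bigl(g(X,Y)IX-g(IX,Y)X\bigr).
\]
These are the formulas given there, with $b_c=cb$ and $X_c=-cX$.
\end{rmk}

\begin{ex}
Take the product of a standard Hopf surface, with metric $|dz|^2/|z|^2$, and a flat elliptic curve $(E,I_E)$, as in \cite[Section~4.3]{Bri}. Here $f=0$, $\eta=-d\log|z|$, $F=|z_1|^2/|z|^2$ and $\beta=-d\arg z_1$. The field $U$ rotates $z_1$, and $\sigma$ can be taken to be $z_1\mapsto\bar z_1$. Thus $J_1=-\sigma^*I$ acts as $i$ on the $z_1$-line, as $-i$ on the $z_2$-line, and as $-I_E$ on $E$.
\end{ex}

\end{document}
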